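\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The extended Haagerup centre has 22, 17 or 10 simple objects, according to the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Morrison and Walker \cite{MW} proved that the centre of the extended Haagerup subfactor has 22 simple objects, and found the induction matrices of its two even parts $EH1$ and $EH2$. We solve the same problem over every algebraically closed field $k$, starting from either one of the two fusion rings. We assume no pivotal structure, and we allow the global dimension to vanish.

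The induction matrices are assembled from the following columns. Each entry is the multiplicity of the row object in the restriction of the column object. Equivalently, it is the multiplicity of the projective cover of the column object in the induction of the row object.
\[
\begin{array}{cc|cccccccccc|cc}
 & & \omega_0&\omega_1&\omega_2&\alpha_1&\alpha_2&\alpha_3&\beta&\gamma&\delta&\epsilon&\lambda_1&\lambda_2\\ \hline
EH1 & \one &1&1&1&1&1&1&0&0&0&0\\
 & X   &0&1&1&2&1&0&1&1&0&1\\
 & Y_4 &0&2&1&1&1&3&2&2&1&1\\
 & Y_6 &0&4&1&2&4&2&3&4&3&1\\
 & P'  &0&5&1&4&2&3&3&5&4&1\\
 & Q'  &0&3&1&1&2&2&1&3&2&1\\ \hline
EH2 & \one &1&1&1&2&1&0&0&0&0&0&1&0\\
 & X   &0&1&1&1&1&1&1&1&0&1&1&0\\
 & Y_4 &0&2&1&2&1&2&2&2&1&1&2&0\\
 & Y_6 &0&4&1&1&4&3&3&4&3&1&1&3\\
 & P,Q &0&4&1&3&2&2&2&4&3&1&3&1\\
 & A,B &0&1&0&1&0&1&1&1&1&0&1&0
\end{array}
\]

\begin{mainthm}\label{thm:centre}
Let $\cC$ be a fusion category over $k$ with the fusion rules of $EH1$ or of $EH2$, and let $p$ be the characteristic of $k$.
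\begin{enumerate}
\item If $p\neq5,13$, then $Z(\cC)$ is semisimple and has $22$ simple objects. The columns are $\omega_0,\omega_1,\omega_2,\alpha_1,\alpha_2,\alpha_3$ and four copies each of $\beta,\gamma,\delta,\epsilon$.
\item If $p=13$, then $Z(\cC)$ is not semisimple and has $10$ simple objects. The columns are $\omega_0,\delta,\epsilon,\alpha_1,\alpha_2,\alpha_3$ and four copies of $\beta$.
\item If $p=5$, then $Z(\cC)$ is not semisimple and has $17$ simple objects. The columns are $\omega_0,\omega_2,\lambda_1,\lambda_2,\beta$ and four copies each of $\gamma,\delta,\epsilon$.
\end{enumerate}
\end{mainthm}

All three cases occur, and the categories can be listed. Put
\[ g(x)=x^3-5x^2+4x+5. \]
The object $X$ is self-dual, and $\dim X$ means the value of a circle labelled by $X$.

\begin{mainthm}\label{thm:class}
Up to tensor equivalence, the fusion categories over $k$ with the fusion rules of $EH2$ correspond bijectively, by $d=\dim X$, to the roots $d\in k$ of $g$ other than $0$ and $1$. Those with the fusion rules of $EH1$ correspond to the roots other than $0$, $1$ and $-1$. Categories with the same $d$ are Morita equivalent.
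\end{mainthm}

The discriminant of $g$ is $13^2$, and $g(0)=g(1)=-g(-1)=5$. So each ring has three categorifications if $p\ne5,13$, and one if $p=13$. If $p=5$, the ring of $EH2$ has one and the ring of $EH1$ has none.

Over $\mathbb C$, the subfactor was constructed in \cite{BMPS}, and the fields of definition of its even parts were found in \cite{MS}. Gannon and Morrison \cite{GM} extended \cite{MW} to the modular data, and the Morita class was determined in \cite{GMPPS}. We use \cite{BMPS,MW,GM} as input. Reduction of fusion categories modulo primes was studied by Etingof and Gelaki \cite{EG}, who also record an observation of Snyder about the Haagerup category. The main difficulty here is at 5 and 13, where the global dimension is zero and the lifting theorem of \cite[\S9]{ENO} does not apply. Another centre of this kind, that of $\mathrm{Ver}_p$, is described by Gelaki and Ostrik \cite{GO}. We do not compute the associators of $Z(\cC)$.

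\section{Fusion categories and their reductions}

Fusion categories are semisimple throughout. We need two facts about algebras in them.

\begin{fact}\label{fact:simple}
If $H$ is a simple algebra in a fusion category $\cC$, then the categories of left and of right $H$-modules are semisimple.
\end{fact}
(Simple algebras are exact by the main theorem of \cite{CSZ}, and exact module categories over a fusion category are semisimple \cite[\S3.1]{EO}.)

\begin{fact}\label{fact:morita}
For such $H$, the $H$-bimodules form a finite tensor category $\cD$ with $Z(\cD)\cong Z(\cC)$. The forgetful functor to $\cD$ is $Z\mapsto Z\ot H$, and it preserves projective objects. If $H$ is separable and Frobenius, then $\cD$ is a fusion category, $H\ot H$ is a Frobenius algebra in $\cD$, and its category of bimodules is $\cC$.
\end{fact}
(See \cite[Theorem 2.5, Corollary 3.35, Proposition 3.39]{EO} and \cite[I]{M}.)

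When $p>0$, we write $\cO$ for a complete discrete valuation ring with residue field $k$ and fraction field $F$ of characteristic zero, and $\Omega$ for an algebraic closure of $F$. A \textbf{form} over $\cO$ of a fusion category $\cC_\Omega$ is a rigid monoidal $\cO$-linear category $\cC_\cO$ whose extension of scalars is $\cC_\Omega$. We require every object to be a direct sum of mutually orthogonal objects with endomorphism ring $\cO$. The reduction $\cC_k$ is then a fusion category with the same fusion rules.

Let $V$ be an object whose tensor powers contain every simple object. Choose bases of $\Hom(Y',V\ot Y)$ and $\Hom(Y',Y\ot V)$ for all simple $Y,Y'$. The \textbf{connection} of $V$ consists of the matrices of the associators $(V\ot Y)\ot V\to V\ot(Y\ot V)$ in these bases. The next lemma is an algebraic version of Ocneanu's flatness argument \cite{O}.

\begin{lem}\label{lem:conn}
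A fusion category is determined up to tensor equivalence by the connection of $V$. Suppose that the category is spherical over $\Omega$, that its simple objects have dimensions in $\cO^\times$, and that the connection matrices and their inverses have entries in $\cO$. Then it has a spherical form over $\cO$.
\end{lem}
\begin{proof}
The chosen bases give path bases of $\Hom(Y',V^{\ot n}\ot Y)$. For $f\colon V^{\ot m}\to V^{\ot n}$, let $f[Y]$ be the block matrix of $f\ot1_Y$. The map $f\mapsto f[\one]$ is a bijection onto all block matrices of the appropriate shape. By naturality of the associator, $f[Y\ot V]$ is obtained from $f[Y]$ by conjugating with products of connection matrices. Hence $f[\one]$ and the connection determine every $f[Y]$. They therefore determine composition and tensor product on the powers of $V$. The additive idempotent completion of this subcategory is the whole category.

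In the second situation, the same argument shows that the morphisms $f$ with $f[\one]$ integral are closed under composition and tensor product. Let $\cC_\cO$ be their additive idempotent completion; it remains to find duals. Choose splittings over $\cO$ of the summand $\one$ in $Y\ot Y^*$ and in $Y^*\ot Y$. The two resulting zigzags are scalars in $\cO$ with product $(\dim Y)^{-2}$. So both are units, and $Y$ is dualizable. The pivotal isomorphism $Y\to Y^{**}$ has unit trace, so it is an isomorphism over $\cO$.
\end{proof}

Now let $\cC_\cO$ be such a spherical form, with global dimension $D$. Let $I(Y)=\bigoplus_W W^*\ot Y\ot W$ be induction to the centre, let $G$ be the sum of the simple objects, and let $T=\End(I(G))$ be the tube algebra. For a simple object $Z$ of $Z(\cC_\Omega)$, write $\theta_Z$ for its twist and $s_Z=\dim Z/D$.

\begin{fact}\label{fact:tube}
The algebra $T$ is free over $\cO$. The functor $\Hom(I(G),-)$ identifies $Z(\cC_\Omega)$, $Z(\cC_k)$ and $Z(\cC_\cO)$ with the finitely generated modules over $T_\Omega$, over $T_k$, and the $\cO$-free ones over $T$. The twist is a central element $\theta\in T$. The trace $\tau=\sum_Zs_Z\tr_Z$ sends a tube to the categorical trace of its component with $W=\one$. In particular, $\tau(xy)$ is a perfect pairing on $T$.
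\end{fact}
(See \cite{I}, \cite[II, \S5]{M} and \cite{BV}. The pairing on tubes with label $W$ is the trace pairing of $\cC_\cO$ divided by the unit $\dim W$.)

A projective object $\Pi$ of $Z(\cC_k)$ lifts uniquely to $\cO$. Its \textbf{character} $\sum_Z[\Pi:Z]\,Z$ is the class of the lift over $\Omega$. By Brauer reciprocity, if $\Pi$ covers the simple object $L$, then $[\Pi:Z]$ is the multiplicity of $L$ in the reduction of $Z$. The group $\Gal(\Omega/F)$ permutes the objects $Z$, preserving their restrictions to $\cC_\Omega$ and conjugating their twists.

The following lemma adapts Brauer's theory of blocks of defect zero and one. Part (a) follows an idea of Lorenz \cite{L}.

\begin{lem}\label{lem:blocks}\mbox{}
\begin{enumerate}
\item[(a)] The characters of the indecomposable projectives are linearly independent.
\item[(b)] Every projective character is Galois invariant, and $\sum_Z[\Pi:Z]s_Z\theta_Z^i\in\cO$ for $i\ge0$.
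\item[(c)] If $s_Z$ is integral, then $Z$ reduces to a simple projective object and occurs in no other indecomposable projective.
\item[(d)] Suppose that $\cO$ is the Witt ring $W(k)$ and $p$ is odd. Suppose that whenever $s_Z$ is not integral, $ps_Z$ is a unit and the stabilizer of $Z$ has fixed field $F$ or $F(\zeta_p)$. Then every indecomposable projective not given by (c) has as its character a sum of two Galois orbits.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $E$ be the decomposition matrix, so that the Cartan matrix is $E^tE$. These matrices $E^t$ and $E^tE$ have the same image over $\mathbb Q$. Thus the class of $\one$ lies in the span of the projective classes in $K(Z(\cC_k))\ot\mathbb Q$. That span is an ideal, so it is everything. Hence $E^tE$ is invertible.

(b) An indecomposable projective is cut out by an idempotent $e\in T$, which is defined over $F$. The sum is $\tau(e\theta^i)$.

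(c) Enlarge $\cO$ so that $T_F$ is split. The central idempotent $e_Z$ satisfies $\tau(e_ZT)\subset\cO$, so $e_Z\in T$. Let $\Lambda$ be a maximal order containing $e_ZT$. Since $e_ZT$ is self-dual, it contains the dual lattice $\Lambda^\#=s_Z^{-1}\Lambda\supset\Lambda$. So $e_ZT$ is a matrix algebra over $\cO$.

(d) Let $e$ be the corresponding primitive idempotent. The order $eTe$ is local and self-dual. Finite extensions of $F$ have trivial Brauer group, so a maximal order containing $eTe$ has the form $\Lambda=\prod_iM_{m_i}(\cO_i)$. Here $i$ runs over the Galois orbits in the character, $m_i$ is the multiplicity, and $\cO_i$ is $\cO$ or $\cO[\zeta_p]$.

The different of $\cO[\zeta_p]$ is $(1-\zeta_p)^{p-2}$, so the hypothesis gives $\Lambda^\#=\rad\Lambda$. By self-duality, $eTe/\rad\Lambda$ is a subalgebra of $\prod_iM_{m_i}(k)$ of dimension $\frac12\sum m_i^2$. It is local, so its radical is conjugate into the strictly upper triangular matrices. Therefore
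\[ \tfrac12\sum m_i^2\le1+\tfrac12\sum m_i(m_i-1), \]
that is, $\sum m_i\le2$. Since $\frac12\sum m_i^2$ is a positive integer, $\sum m_i=2$.
\end{proof}

\section{Connections}

Write $Y_0=\one$ and $Y_2=X$. In both fusion rings, $XY_j=Y_jX=Y_{j-2}+Y_j+Y_{j+2}$ for $j=2,4$. The ring of $EH1$ is commutative, with
\[ XY_6=Y_4+Y_6+P'+Q',\qquad XP'=Y_6+2P'+Q',\qquad XQ'=Y_6+P'. \]
In the ring of $EH2$,
\begin{equation}\label{eq:rules}
\begin{gathered}
XY_6=Y_6X=Y_4+Y_6+P+Q,\qquad XB=AX=P,\qquad XA=BX=Q,\\
XP=QX=Y_6+P+Q+B,\qquad XQ=PX=Y_6+P+Q+A.
\end{gathered}
\end{equation}
We call a fusion category \textbf{of type 2} if it has these eight simple objects, with $X$ self-dual and multiplying as above. Nothing is assumed about the other products. Until Proposition \ref{prop:conn} has been proved, $\cC$ is of type 2.

Our first lemma is due to Grossman and Snyder \cite[Theorem 3.4]{GS} for unitary categories.

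\begin{lem}\label{lem:algebra}
Up to isomorphism, $H=\one\oplus X$ has exactly one algebra structure whose component $X\ot X\to\one$ is nonzero. This algebra is simple, and it is Frobenius with counit the projection onto $\one$. The same holds in a category with the fusion rules of $EH1$.
\end{lem}
\begin{proof}
Fix nonzero maps $X\ot X\to\one$ and $X\ot X\to X$. We write them as $\ip xy$ and $(xy)$, with letters standing for tensor factors. Restricting $y\ot z$ in turn to $Y_4$, $X$ and $\one$ shows that $\ip xyz$, $(x(yz))$ and $x\ip yz$ form a basis of $\Hom(X^{\ot3},X)$. So there are scalars $r\neq0$, $s$, $b$, $c$ with
\begin{equation}\label{eq:assoc}
\ip{(xy)}z=r\ip x{(yz)},\qquad ((xy)z)=s(x(yz))+b\,x\ip yz+c\ip xyz.
\end{equation}
Put $J_1=\ip{(wx)}{(yz)}$, $J_2=\ip w{((xy)z)}$, $E_1=\ip wx\ip yz$ and $E_2=\ip w{\ip xyz}$. Pairing the second relation with a fourth variable on each side gives
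\[ rJ_1=rsJ_2+bE_2+cE_1,\qquad J_2=sr^{-1}J_1+bE_1+cE_2. \]
As $J_1,E_1,E_2$ are independent, $r=s^2$, $c=-s^3b$ and $b=-s^3c$. Inserting the coevaluation for $y\ot z$ in \eqref{eq:assoc} evaluates the bigon as $b\dim X+c$. The bigon is nonzero by semisimplicity, so $b,c\ne0$.

Now restrict $w\ot x$ and $y\ot z$ to $Y_4$, and put $N=(w\ip xyz)$. Then \eqref{eq:assoc} gives
\[ s(w(xy))=-b\,w\ip xy,\qquad ((xy)z)=c\ip xyz,\qquad ((w(xy))z)=s(w((xy)z)). \]
Hence $(b+s^2c)N=0$. To see that $N\neq0$, restrict $v\ot w\ot x$ and $y\ot z\ot z'$ to $Y_6$. Then $\ip v{(Nz')}=c\ip v{\ip w{\ip xyz}z'}$, which is $c$ times the nondegenerate pairing on $Y_6$. So $b=-s^2c$, and therefore $s=r=1$ and $c=-b$.

Rescale $\ip{\,}{\,}$ so that $b=1$. Then \eqref{eq:assoc} says exactly that $x\cdot y=\ip xy+(xy)$ is associative. Conversely, associativity forces $b=1$, and the remaining freedom is a rescaling of $X$. The form $\ip{\,}{\,}$ is nondegenerate, and neither $\one$ nor $X$ is an ideal.
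\end{proof}

We have $\Hom_H(H\ot Y,H\ot Y')=\Hom(Y,H\ot Y')$. So by Fact \ref{fact:simple} and the fusion rules, there are six simple left modules $M_1,M_3,M_5,M_7,M_9,M_{9'}$, and the free modules decompose as follows. The same applies to the simple right modules $N_i$.
\[
\begin{array}{c|cccccc}
Y&\one&Y_j\ (j=2,4,6)&P&Q&A&B\\ \hline
H\ot Y&M_1&M_{j-1}+M_{j+1}&M_7+M_9&M_7+M_{9'}&M_{9'}&M_9\\
Y\ot H&N_1&N_{j-1}+N_{j+1}&N_7+N_9&N_7+N_{9'}&N_9&N_{9'}
\end{array}
\]
Fix these decompositions. We are free to rescale each embedding $M_i\to H\ot Y$.

\begin{lem}\label{lem:spherical}
The category $\cC$ has a spherical structure for which $H$ is a symmetric Frobenius algebra.
\end{lem}
\begin{proof}
The Frobenius form gives an algebra isomorphism $\nu\colon H\to H^{**}$. Through it, the double dual acts on left $H$-modules. It fixes the class of each free module, and hence of each $M_i$.

The graph joining $Y$ to the summands of $H\ot Y$ is a tree. Working outwards from $\psi_\one=1$, we can therefore choose isomorphisms $\psi_Y\colon Y\to Y^{**}$ and module isomorphisms $\psi_i\colon M_i\to M_i^{**}$ such that $\nu\ot\psi_Y=\bigoplus\psi_i$ for every $Y$. Every module map $H\ot Y'\to H\ot Y$ then commutes with these isomorphisms. So every $f\colon Y'\to H\ot Y$ satisfies $f^{**}\psi_{Y'}=(\nu\ot\psi_Y)f$. By induction, every map $Y\to H^{\ot n}$ intertwines $\psi_Y$ with $\nu^{\ot n}$. Thus the maps $\nu^{\ot n}$ are natural, and they define a pivotal structure making $H$ symmetric.

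Put $d=\dim X\neq0$. By \eqref{eq:rules}, $\dim A=\dim B$ and $\dim P=\dim Q=d\dim A$. Duality fixes each $Y_j$ and preserves $\{P,Q\}$ and $\{A,B\}$, because it preserves each power of $X$. So the structure is spherical.
\end{proof}

Let $f$ be an endomorphism of a free left module, right module or bimodule. Define $t(f)$ by inserting the unit and the counit on each factor $H$ and taking the trace in $\cC$. By Lemma \ref{lem:spherical}, $t(ff')=t(f'f)$, and this pairing is nondegenerate. So $t$ extends to summands of free objects.

Put $\mu_j=\dim Y_j$, $a=\dim A$ and $u_i=t(1_{M_i})$. Each $u_i$ is nonzero, and $\dim Y$ is the sum of the $u_i$ over the summands of $H\ot Y$. The same recursion shows that $t(1_{N_i})=u_i$. We find
\[
\begin{gathered}
\mu_0=1,\quad\mu_2=d,\quad\mu_4=d^2-d-1,\quad\mu_6=d^3-2d^2-d+1,\\
u_1=1,\quad u_3=d-1,\quad u_5=d(d-2),\quad u_7=(d-1)(d^2-2d-1),\quad u_9=u_{9'}=a.
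\end{gathered}
\]
In particular $d\ne1$. The module $H\ot P$ gives $u_7=(d-1)a$, so $a=d^2-2d-1$. The rule for $XP$ then gives $\mu_6=a^2$. Since $a^2-\mu_6=d\,g(d)$ as polynomials, we conclude that
\begin{equation}\label{eq:root}
g(d)=0,\qquad d\ne0,1.
\end{equation}
The following identities are consequences of $g(d)=0$:
\begin{equation}\label{eq:units}
a(a-d)=\mu_4(d-3)^2=(2-d)(d^2-3d-2)=1,\qquad a^2(a^2-4d)=1-d.
\end{equation}
Thus all the dimensions and all the $u_i$ are units in $\mathbb Z[d,1/d(d-1)]$.

Consider the bimodules $U_i=M_i\ot H$ and $U_j'=H\ot N_j$. The two decompositions of $H\ot Y\ot H$ differ by an isomorphism $\sigma_Y\colon\bigoplus U_i\to\bigoplus U'_j$, with inverse $\bar\sigma_Y$. Denote their components by $\sigma_Y^{ij}\colon U_i\to U_j'$ and $\bar\sigma_Y^{ij}\colon U'_j\to U_i$.

\begin{lem}\label{lem:orth}
For fixed $i,j$, the maps $\sigma_Y^{ij}$ form a basis of $\Hom(U_i,U'_j)$, and the maps $\bar\sigma_Y^{ij}$ form a basis of $\Hom(U'_j,U_i)$. Moreover $t(\bar\sigma_{Y'}^{ij}\sigma_Y^{ij})$ equals $u_iu_j/\dim Y$ if $Y=Y'$, and is zero otherwise.
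\end{lem}
\begin{proof}
By cyclicity, the trace is $t((f\ot1)(1\ot f'))$. Here $f\colon H\ot Y'\to H\ot Y$ passes through $M_i$, and $f'\colon Y\ot H\to Y'\ot H$ passes through $N_j$. Inserting units and counits turns $f$ and $f'$ into maps between $Y$ and $Y'$. These vanish if $Y\ne Y'$, and are otherwise the scalars $u_i/\dim Y$ and $u_j/\dim Y$. This gives the formula, and hence independence. By adjunction, both spaces have the dimension of $\Hom_\cC(M_i,N_j)$, which is the number of $Y$ in question.
\end{proof}

We can now find the connection. For unitary connections on these graphs, the corresponding uniqueness goes back to Haagerup \cite{H}. The point of the calculation below is that it never divides by the index $d+1$, which is zero in characteristic 5.

\begin{prop}\label{prop:conn}
In suitable bases, the connection of $H$ depends only on $d$ and on a root $\xi$ of $d\xi^2+a\xi+1$. Its matrices and their inverses have entries in $\mathbb Z[d,\xi,1/d(d-1)]$. The relabelling $P\leftrightarrow Q$, $A\leftrightarrow B$ exchanges the two roots.
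\end{prop}
\begin{proof}
As a basis of $\Hom(Y',H\ot Y)=\Hom_H(H\ot Y',H\ot Y)$, take the maps that pass through a common summand. Do the same on the right. Identify $\Hom(Y',H\ot Y\ot H)$ with the bimodule maps $H\ot Y'\ot H\to H\ot Y\ot H$.

One path basis of this space then consists of the components $\sigma_W^{ij}$, going from a summand $U_i$ of the source to a summand $U'_j$ of the target. The other consists of the components $\bar\sigma_W^{ij}$, going from $U'_j$ to $U_i$. By Lemma \ref{lem:orth}, each change of basis coefficient, in either direction, is the trace of a product of four components, multiplied by $\dim W/u_iu_j$. So it suffices to determine all the components, their compositions and their traces over the stated ring.

\emph{The long arm.} Put $c_j=u_{j-1}u_{j+1}/\mu_j^2$, with $c_0=0$. We prove the following for $j=1,3,5,7$. The map $\sigma_{Y_{j-1}}^{jj}$ is invertible, and after using it to identify $U'_j$ with $U_j$, there is $e_j\in\End(U_j)$ with
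\begin{equation}\label{eq:ind}
e_j^2=(d+1)e_j,\qquad t(e_j)=\mu_{j-1},\qquad\bar\sigma_{Y_{j-1}}^{jj}=1-c_{j-1}e_j.
\end{equation}
For $j=1$, take $e_1\in\End(H\ot H)$ to be multiplication followed by comultiplication.

Assume \eqref{eq:ind} for some $j\le5$. Abbreviate $e=e_j$, $\mu=\mu_{j-1}$, $\mu'=\mu_{j+1}$, $u=u_j$, $u'=u_{j+2}$ and $c=c_{j+1}$. The values listed above satisfy
\[ \mu+\mu'=(d+1)u,\qquad \mu'^2-1=(d+1)uu',\qquad u\mu'-\mu u'=1. \]
In particular $1-(d+1)c_i=\mu_i^{-2}$ for $i=0,2,4,6$. The elements $1,e$ have Gram determinant $\mu\mu'$, so they form a basis of the two-dimensional algebra $\End(U_j)$. Write
\[ \sigma_{Y_{j+1}}=\begin{pmatrix}b&v\\w&s\end{pmatrix}\colon U_j\oplus U_{j+2}\to U_j\oplus U'_{j+2},\qquad
\bar\sigma_{Y_{j+1}}=\begin{pmatrix}\bar b&\bar w\\\bar v&\bar s\end{pmatrix}. \]
Lemma \ref{lem:orth} says that $t((1-c_{j-1}e)b)=t(\bar b)=0$ and $t(\bar bb)=u^2/\mu'$. After rescaling the embedding $M_j\to H\ot Y_{j+1}$, we obtain
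\[ b=1-u^2e,\qquad\bar b=\frac{\mu-ue}{\mu\mu'^2},\qquad \bar ww=v\bar v=1-\bar bb=c(d+1-e). \]
The last element is nonzero and is killed by $e$. Each of $v,\bar v,w,\bar w$ spans a one-dimensional space of morphisms, so $e$ kills all four.

Put $e_{j+2}=\bar vv/c$. Then $e_{j+2}^2=(d+1)e_{j+2}$ and $t(e_{j+2})=\mu'$. Both $\bar ss=1-\bar vv$ and $s\bar s=1-w\bar w$ are invertible, since $1-(d+1)c\neq0$. So $s$ is invertible, and setting $s=1$ gives \eqref{eq:ind} for $j+2$. The off-diagonal relations give $w=-\mu'^2\bar v$ and $\bar w=-v/\mu'^2$. All compositions among these components are now determined.

\emph{The short arms.} The maps $\sigma_B\colon U_9\to U'_{9'}$ and $\sigma_A\colon U_{9'}\to U'_9$ are isomorphisms. For $i,j\in\{9,9'\}$, the space $\Hom(U_i,U'_j)$ is one-dimensional. So these four bimodules have endomorphism algebra $k$, and by Lemma \ref{lem:orth} they are all isomorphic to one bimodule $U$.

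Likewise $U$ is a summand of $U_7$, cut out by an idempotent $q$ with $t(q)=a$. Put $e=e_7$. It factors through $U_5$, which has no nonzero maps to or from $U$, so $eq=qe=0$. The elements $1-q,e,q$ have Gram determinant $(d-1)a^4$. They form a basis of the three-dimensional algebra $\End(U_7)$.

Let $z=\sigma_P^{77}$ and $\bar z=\bar\sigma_P^{77}$. The element $1-\bar zz=\bar\sigma_P^{79}\sigma_P^{79}$ is a multiple of $q$, with trace $(d-1)a/d$. So $\bar zz=1-q+q/d$. After rescaling $M_7\to H\ot P$, we have
\[ z=1-q+he+\xi q,\qquad\bar z=1-q+\bar he+\bar\xi q, \]
where
\[ \xi\bar\xi=1/d,\qquad h+\bar h+(d+1)h\bar h=0. \]
Orthogonality to the components of $Y_6$ says that $t((1-c_6e)z)=t(\bar z)=0$. This means
\[ h=-a^2(2+a\xi),\qquad\bar h=-(d-2+\bar\xi)/a. \]
Substituting, and using $g(d)=0$ and $\xi\bar\xi=1/d$, we get
\[ 0=h+\bar h+(d+1)h\bar h=(d-1)a^2(\xi+\bar\xi+a/d). \]
Hence $d\xi^2+a\xi+1=0$, and $\xi$ determines $z$ and $\bar z$. The same holds for $Q$. Since $\sigma_P^{77}$ and $\sigma_Q^{77}$ are independent, $Q$ takes the other root.

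It remains to find $\sigma_P$ on the two copies of $U$. There it is a $2\times2$ matrix with corner $\xi$ and nonzero off-diagonal entries, and its inverse has corner $\bar\xi$. Identify $U_9$ and $U'_9$ with the image of $q$ so that the off-diagonal entries are 1. The matrix is then forced to be
\[ \begin{pmatrix}\xi&1\\1&1/(1-d)\xi\end{pmatrix}, \]
of determinant $d/(1-d)$. Treat $\sigma_Q$ in the same way. Now $\sigma_A$ and $\sigma_B$ are scalars, and rescaling $M_{9'}\to H\ot A$ and $M_9\to H\ot B$ makes them 1. Every denominator used is a unit in the stated ring, by \eqref{eq:units} and $\xi(d\xi+a)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By \eqref{eq:root}, Proposition \ref{prop:conn} and Lemma \ref{lem:conn}, a category of type 2 is determined by $d$, which is a root of $g$ other than $0,1$. In characteristic zero every root occurs, by Galois conjugation of the category of \cite{BMPS}.

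Let $p>0$, and let $d\neq0,1$ be a root of $g$ in $k$. If $p\neq13$, take $\cO=W(k)$ and lift $d$ by Hensel's lemma. If $p=13$, take $\cO=W(k)[d]$; here $g(x+6)$ is an Eisenstein polynomial. By \eqref{eq:units}, the discriminant $a^2-4d$ is a unit, so $\xi\in\cO$. Lemma \ref{lem:conn} now gives a spherical form $\cC_\cO$ of $EH2$ over $\cO$. Its reduction is the required category, which we call $\cC_d$.

In the path bases, the multiplication of $H$ is composition of module maps, so its entries are 0 and 1. Thus $H$ is an algebra in $\cC_\cO$, and it reduces to the algebra of Lemma \ref{lem:algebra}. Suppose that $d\ne-1$ in $k$. Then $H$ is separable in $\cC_d$. So the algebra of bimodule endomorphisms of $H\ot G\ot H$ has semisimple reduction, and is a product of matrix algebras over $\cO$. The bimodules in $\cC_\cO$ therefore give a form of $EH1$. Its reduction $\cC'_d$ is Morita equivalent to $\cC_d$ and has $\dim X=d$. If $d=-1$, the bimodules in $\cC_d$ are not semisimple, since $\End(U_1)=k[e_1]/(e_1^2)$.

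Finally, let $\cC$ be any fusion category with the fusion rules of $EH1$, and let $H$ be as in Lemma \ref{lem:algebra}. The free left modules decompose as before up to $Y_6$, while $H\ot Q'=M_7$ and $H\ot P'=M_7+M_9+M_{9'}$. The right modules behave in the same way. The underlying object of $M_9$ is $P'$, so $M_9$ occurs once in $H\ot M_9$. The coaction followed by the action is therefore nonzero. This composite is $\dim X+1$, so $H$ is separable, and its bimodules form a fusion category $\cD$.

The free modules determine $M_j\ot X$ for $j\le7$, and show that
\[ M_7\ot X=M_5+2M_7+M_9+M_{9'},\qquad (M_9+M_{9'})\ot X=2M_7+M_9+M_{9'}. \]
As $X$ is self-dual, $M_9\ot X$ is $M_7+M_9$ or $M_7+M_{9'}$. We exclude the second case, in which $X$ acts on $M_9-M_{9'}$ by $-1$. On $K(EH1)$, multiplication by $X$ has characteristic polynomial $x(x^2-1)g(x)$, so $X$ generates this ring over $\mathbb Q$. The ring would thus act on $M_9-M_{9'}$ by the character
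\begin{equation}\label{eq:chi}
\chi(\one,X,Y_4,Y_6,P',Q')=(1,-1,1,-1,0,1).
\end{equation}
Since $\chi(P')=0$, all multiplicities in $(M_9+M_{9'})\ot P'$ would be even. But this module is $H\ot(P'-Q')P'$. The multiplicities of $P'$ in $P'P'$ and $Q'P'$ are 7 and 4, so it contains $M_9$ three times. Hence $M_9\ot X=M_7+M_9$, and similarly for right modules.

We now know the dimensions of $\Hom(U_i,U_j)=\Hom_H(M_i,M_j\ot H)$. They force $\cD$ to have eight simple objects, which can be named so that
\[ U_j=Y_{j-1}+Y_{j+1}\ \ (j=1,3,5),\quad U_7=Y_6+P+Q,\quad U_9=P+A,\quad U_{9'}=Q+B. \]
The $U'_j$ decompose in the same pattern, with $U'_j\cong U_j$ for $j\le7$. For $i,j\in\{9,9'\}$, the space $\Hom(U_i,U'_j)\cong\Hom_\cC(M_i,N_j)$ is one-dimensional. So, after ordering them, $U'_9=P+B$ and $U'_{9'}=Q+A$.

The product of $U_1=\one+X$ with a simple object of $\cD$, taken on the left, is the sum of the $U'_j$ containing that object. Taken on the right, it is the sum of the $U_j$ containing it. These are the rules of type 2, so $\cD\cong\cC_d$ for some $d$. By Fact \ref{fact:morita} and the uniqueness in Lemma \ref{lem:algebra}, $\cC$ is the category of $H$-bimodules in $\cC_d$. It is semisimple, so $d\neq-1$ and $\cC\cong\cC'_d$.
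\end{proof}

\section{Calculations}

We now prove Theorem \ref{thm:centre}. In characteristic zero, Theorem \ref{thm:class} reduces it to \cite{MW}, so let $p>0$. We work with the form $\cC_\cO$ of $EH2$ constructed above. The categories $\cC_d$ and $\cC'_d$ have the same centre. Restriction to $\cC'_d$ is $Z\mapsto Z\ot H$, which commutes with reduction. So the results for $EH1$ will follow at the same time.

\begin{fact}\label{fact:GM}
The simple objects of $Z(\cC_\Omega)$ are $\omega_0=\one,\omega_1,\omega_2,\alpha_1,\alpha_2,\alpha_3$ and $\beta_i,\gamma_i,\delta_i,\epsilon_i$ for $1\le i\le4$, with restrictions as tabulated \cite{MW}. The $\omega_i$ and $\alpha_i$ have twist $1$. The twists of the $\beta_i$ are primitive fifth roots of unity, and those of the $\gamma_i,\delta_i,\epsilon_i$ are primitive thirteenth roots of unity \cite{GM}.
\end{fact}

The global dimension is $D=5(25d^2-40d-36)$, of norm $5^313^2$. From the table,
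\[
\begin{gathered}
\dim\alpha_i=\dim\beta_i=D/5,\qquad\dim\delta_i=30d^2-50d-45,\qquad\dim\epsilon_i=10d^2-15d-15,\\
\dim\gamma_i=\dim\delta_i+\dim\epsilon_i,\qquad\dim\omega_1=1+\dim\gamma_i,\qquad\dim\omega_2=1+\dim\epsilon_i.
\end{gathered}
\]
Write $\hat\beta=\sum_i\beta_i$, and define $\hat\gamma,\hat\delta,\hat\epsilon$ in the same way.

If $p\ne5,13$, then $D$ is a unit. Lemma \ref{lem:blocks}(c) applies to all 22 objects and proves part 1.

\subsection*{Characteristic 13}

Here $\pi=d-6$ is a uniformizer and $13$ has valuation 3. The dimension $D=5(25\pi^2+52(5d-18))$ has valuation 2. Also $\dim\epsilon_i\equiv8+\pi$ and $\dim\omega_2\equiv9+\pi$ modulo $\pi^2$.

By Lemma \ref{lem:blocks}(c), the seven objects $\alpha_i,\beta_i$ reduce to simple projectives. Removing them from $I(\one)$, $I(X)$ and $I(A)$ leaves projectives with characters
\[ \Phi_0=\omega_0+\omega_1+\omega_2,\qquad\Phi_1=\omega_1+\omega_2+\hat\gamma+\hat\epsilon,\qquad\Phi_2=\omega_1+\hat\gamma+\hat\delta. \]

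The root $d$ is $2+\zeta^2+\zeta^3+\zeta^{10}+\zeta^{11}$ for a primitive thirteenth root of unity $\zeta$, and $F(\zeta)$ has degree 4 over $F$. By Fact \ref{fact:GM}, each of $\hat\gamma,\hat\delta,\hat\epsilon$ is therefore a single Galois orbit. The sum $\eta$ of the twists of the $\epsilon_i$ is a conjugate of $d-2$, so $4-\eta$ is a uniformizer.

Any indecomposable projective other than the seven above has character
\[ \Phi=x_0\omega_0+x_1\omega_1+x_2\omega_2+x_\gamma\hat\gamma+x_\delta\hat\delta+x_\epsilon\hat\epsilon. \]
It is a summand of some $I(Y)$, so each coefficient lies between 0 and 4. We have
\[ \Phi-(x_1-x_\gamma)\Phi_0-(x_\gamma-x_\delta)\Phi_1-x_\delta\Phi_2=r_0\omega_0+r_2\omega_2+r\hat\epsilon, \]
where $r_0=x_0-x_1+x_\gamma$, $r_2=x_2-x_1+x_\delta$ and $r=x_\epsilon-x_\gamma+x_\delta$ lie between $-4$ and $8$.

Apply Lemma \ref{lem:blocks}(b) to this combination of projective characters. The difference of the cases $i=0$ and $i=1$ shows that $\pi^2$ divides $r(4-\eta)\dim\epsilon_1$. So $13$ divides $r$, and $r=0$. The case $i=0$ now shows that $\pi^2$ divides $r_0+r_2(9+\pi)$. So $13$ divides $r_0$ and $r_2$, and both vanish. Therefore
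\[ \Phi=x_0\Phi_0+x_\epsilon\Phi_1+x_\delta\Phi_2. \]

The $\Phi_i$ are independent, and each of these indecomposable characters is a non-negative integer combination of them. So each $\Phi_i$ is itself indecomposable, and by Lemma \ref{lem:blocks}(a) there are no others. This gives $7+3=10$ simple objects. Each of $\omega_0$, $\epsilon_i$ and $\delta_i$ occurs once in just one $\Phi_j$, so their reductions are the three remaining simple objects. The unit is not projective, and part 2 follows.

\subsection*{Characteristic 5}

Here $\cO=W(k)$, $d\equiv-1\pmod 5$, and $D/5$ is a unit. The twelve objects $\gamma_i,\delta_i,\epsilon_i$ have dimensions divisible by 5, so they reduce to simple projectives. For each of the other ten objects, $5s_Z$ is a unit. The $\omega_i$ and $\alpha_i$ are Galois invariant, being determined by their restrictions and twists. The $\beta_i$ form one orbit, with field $F(\zeta_5)$. By Lemma \ref{lem:blocks}(d), each remaining indecomposable character is a sum of two of
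\begin{equation}\label{eq:seven}
\omega_0,\quad\omega_1,\quad\omega_2,\quad\alpha_1,\quad\alpha_2,\quad\alpha_3,\quad\hat\beta.
\end{equation}

To find the pairs we use $EH1$, even though its reduction is not semisimple. For $Z\in Z(\cC_\Omega)$, let $\chi(Z)$ be the value of the character \eqref{eq:chi} on the restriction $Z\ot H$.

\begin{lem}
The function $\chi$ vanishes on every projective character.
\end{lem}
\begin{proof}
Over $k$ we have $e_j^2=0$. So, by the proof of Proposition \ref{prop:conn}, the bimodules $U_1$, $U_3$, $U_5$, $(1-q)U_7$ and $U$ have local endomorphism algebras. They are the indecomposable summands of the free bimodules, and each is a difference of free bimodules.

Let $\Pi\in Z(\cC_k)$ be projective. By Fact \ref{fact:morita}, $\Pi\ot H$ is a projective bimodule. Hence there is an isomorphism
\[ H\ot V'\ot H\longrightarrow(\Pi\ot H)\oplus(H\ot V\ot H) \]
for some objects $V,V'$. Its source is free, so it lifts to $\cO$. The lift is an isomorphism by Nakayama's lemma.

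It is thus enough to evaluate $\chi$ on free bimodules over $\Omega$. These are sums of the $U_i$, whose classes in $K(EH1)$ are given by the principal graph:
\[ \one+X,\qquad X+Y_4,\qquad Y_4+Y_6,\qquad Y_6+P'+Q',\qquad P'. \]
The character $\chi$ vanishes on all five.
\end{proof}

By the table, the values of $\chi$ on \eqref{eq:seven} are $1,1,1,-1,-1,4,-4$. So each remaining indecomposable character is $\alpha_3+\hat\beta$, or is $\omega_i+\alpha_j$ with $j\in\{1,2\}$. The first must occur, since $\alpha_3$ appears in some projective. By Lemma \ref{lem:blocks}(a), there are at most four of the second kind. We now find four.

The algebra $\End(I(\one))$ is $K(EH2)\ot\cO$, and on it $\tau$ is the coefficient of $\one$. The multiplicity spaces of $\omega_0,\omega_1,\omega_2,\alpha_2,\alpha_1$ in $I(\one)$ are its simple modules over $\Omega$, of dimensions $1,1,1,1,2$. A one-dimensional module $\varphi$ belonging to $Z$ satisfies
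\[ \sum_Y\varphi(Y)\varphi(Y^*)=D/\dim Z. \]

On $K(EH2)$, multiplication by $X$ has characteristic polynomial $x(x^2-1)^2g(x)$. So $X$ has eigenvalues $\pm1$ on the module of $\alpha_1$. The eigenvalue $0$ belongs to a rational character, and hence to $\alpha_2$. The roots of $g$ belong to the $\omega_i$, with $d$ belonging to $\omega_0$.

The root $d^2-3d+1$ belongs to $\omega_2$. Indeed, in the embedding $d\approx3.377$ this root is about $2.274$. The corresponding conjugate of $D$ is about $11.54$, and $D/\dim\omega_2\approx570.25/49.40\approx11.54$, while $D/\dim\omega_1\approx3.21$.

Modulo 5, the eigenvalues on $\omega_0,\omega_1,\omega_2$ are therefore $-1,1,0$. The generalized eigenspaces of $X$ split $I(\one)$ into projectives with characters $\omega_0+\alpha_1$, $\omega_1+\alpha_1$ and $\omega_2+\alpha_2$. Finally, $I(Y_6)$ contains $\alpha_2$ four times, $\omega_2$ once, and no $\omega_0$. So it has a summand with character $\omega_1+\alpha_2$.

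The five remaining indecomposable characters are thus the edges of the forest
\[ \omega_0\;\text{---}\;\alpha_1\;\text{---}\;\omega_1\;\text{---}\;\alpha_2\;\text{---}\;\omega_2,\qquad\qquad\alpha_3\;\text{---}\;\hat\beta, \]
and there are $12+5=17$ simple objects. By Brauer reciprocity, the simple objects on the four edges of the path have classes
\[ \omega_0,\qquad\lambda_1=\alpha_1-\omega_0,\qquad\lambda_2=\alpha_2-\omega_2,\qquad\omega_2. \]
The one on the last edge is the common reduction of $\alpha_3$ and the four $\beta_i$. Again the unit is not projective. This proves part 3 and completes the proof of Theorem \ref{thm:centre}.

\end{document}
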